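# Integration of Gelfand–Fuks Cycles and an h-Principle for Asymptotic Maurer–Cartan Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Maurer–Cartan form with values in a Lie algebra $\mathfrak g$ of formal vector fields turns cocycles of $\mathfrak g$ into closed forms. Two classical questions ask whether every cohomology class is detected in this way, and whether the resulting invariants are complete. We answer both affirmatively, in all degrees, for forms that grow polynomially in $\varepsilon^{-1}$ and satisfy the Maurer–Cartan equation modulo $O(\varepsilon^\infty)$. Their classifying space is the realization of the minimal model of the Gelfand–Fuks complex. This holds for the general, divergence-free, Hamiltonian and contact series, real or complex, and for Fedosov's Lie algebra. In particular, the asymptotic version of the Haefliger–Thurston conjecture is true, and all secondary classes, including the rigid ones, take arbitrary real values on spheres. We do not settle the questions for exactly flat forms.

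*2020 Mathematics Subject Classification:* 17B56; 17B66; 55P62; 57R32

## 1 Introduction

**1.1.** Let $\mathfrak g=\prod_{d\ge -d_0}\mathfrak g_d$ be a real Lie algebra graded by *weights*, with $\dim\mathfrak g_d<\infty$. Its algebra of continuous cochains is $C^\bullet(\mathfrak g)=\Lambda(\bigoplus_d\mathfrak g_d^*)$. A *$\mathfrak g$-structure* on a manifold $M$ is a form $\omega\in\Omega^1(M,\mathfrak g)$ with
$$d\omega+\tfrac12[\omega,\omega]=0 .$$
Substituting $\omega$ into cochains gives a map of DG-algebras $C^\bullet(\mathfrak g)\to\Omega^\bullet(M)$.

Ramadoss [Ra] applies a Hochschild version of this Gelfand–Fuks construction to a holomorphic vector bundle, and identifies the resulting integrals with Lefschetz numbers of differential operators. For the Lie algebra $W_n$ of formal vector fields on $\mathbb R^n$, the construction gives the secondary classes of foliations with trivialized normal bundle [BH, BR].

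Two questions have accompanied the construction since the 1970s.

* *Realization.* Is every nonzero class in $H^\bullet(\mathfrak g)$ nonzero for some structure?
* *Completeness.* Do the invariants supplied by $C^\bullet(\mathfrak g)$ determine a structure up to concordance?

For foliations, these are questions about Haefliger's classifying space $B\overline\Gamma_n$ [Ha]. The groups $H^i(W_n)$ vanish for $0<i\le 2n$, and the Haefliger–Thurston conjecture predicts that $B\overline\Gamma_n$ is $2n$-connected [NY, Question 9.1]. Mather and Thurston proved that it is $(n+1)$-connected [Th2].

Many secondary classes are known to be independent, through examples beginning with [Th1, He]. Fuks announced a general non-vanishing result [Fu1], of which we know no published proof. The homotopy type of $B\overline\Gamma_n$ is unknown for every $n\ge1$; see [Hu]. For Hamiltonian vector fields, realization is a problem already for the Gelfand–Kalinin–Fuks class [GKF, KM].

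**1.2.** We solve both problems when the Maurer–Cartan equation is imposed to all orders in a small parameter. Put $\varepsilon=2^{-j}$ for $j=1,2,\dots$. A sequence of numbers is *negligible* if it is $O(\varepsilon^m)$ for every $m$. A sequence of forms is negligible if each of its $C^r$-norms on each compact set is negligible. Let $\widetilde{\mathbb R}\supset\mathbb R$ be the ring of sequences that are $O(\varepsilon^{-C})$ for some $C$, modulo negligible ones.

**Definition.** An *asymptotic $\mathfrak g$-structure* on $M$ is a sequence $\omega_j=\sum_d\omega_{j,d}\in\Omega^1(M,\mathfrak g)$ with the following properties.

(i) For each compact $L\subset M$ there is a $C$ such that $\|\omega_{j,d}\|_{C^r(L)}=O(\varepsilon^{-C(r+|d|+1)})$ for all $r$ and $d$. The implied constants may depend on $r$ and $d$.

(ii) Each weight component of $d\omega_j+\frac12[\omega_j,\omega_j]$ is negligible.

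Sequences whose components differ negligibly are identified. Two structures are *concordant* if they are the restrictions to $M\times\{0\}$ and $M\times\{1\}$ of a structure on $M\times\mathbb R$.

Every $\mathfrak g$-structure is an asymptotic one. By Stokes' theorem, a class in $H^\bullet(\mathfrak g)$ has periods in $\widetilde{\mathbb R}$, and these are concordance invariants. For $W_n$, an asymptotic structure amounts to a sequence of plane fields on $M\times D^n$ with polynomially bounded derivatives and negligible Frobenius tensor (see Section 4.6).

Call $\mathfrak g$ *admissible* if it has a homogeneous element $p$ of negative weight such that $\operatorname{ad}p:\mathfrak g\to\mathfrak g$ is onto. The following algebras are admissible, as are their complexifications regarded as real Lie algebras:

* $W_n$, and the algebra $W_{n,r}=W_n\ltimes\mathfrak{gl}_r(\mathbb R[[y_1,\dots,y_n]])$, whose complex form appears in [Ra];
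* the formal divergence-free ($n\ge2$), Hamiltonian and contact vector fields;
* Fedosov's algebra $\hbar^{-1}\mathbb R[[x,\xi,\hbar]]$ with the Moyal commutator.

In each case one takes for $\operatorname{ad}p$ a partial derivative, acting on coefficients, potentials or Hamiltonians.

**1.3.** An admissible $\mathfrak g$ has $H^1(\mathfrak g)=0$. It therefore has a weight-preserving minimal model $\mu:\Lambda Z\to C^\bullet(\mathfrak g)$ with $Z=Z^{\ge2}$.

An asymptotic $\mathfrak g$-structure is the same as a DG-algebra map from $C^\bullet(\mathfrak g)$ to an algebra $\widetilde\Omega(M)$ of sequences of forms, subject to the bounds (i). We call such maps *tempered*; see Section 2.1. For a vector space $V$ graded by weights, let $\operatorname{Hom}^t(V,\widetilde{\mathbb R})$ consist of the linear maps that send each vector of weight $d$ to $O(\varepsilon^{-C(|d|+1)})$, with $C$ independent of $d$. Our main result is the following.

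**Theorem 1.** *Let $\mathfrak g$ be admissible. For every manifold $M$, composition with $\mu$ is a bijection*
$$\{\text{asymptotic }\mathfrak g\text{-structures on }M\}/\text{concordance}\ \longrightarrow\ \{\text{tempered maps }\Lambda Z\to\widetilde\Omega(M)\}/\text{concordance}.$$
*The classifying space $B_{\rm as}\mathfrak g$ of asymptotic $\mathfrak g$-structures is simply connected, and*
$$\pi_m(B_{\rm as}\mathfrak g)\cong\operatorname{Hom}^t(Z^m,\widetilde{\mathbb R})\qquad(m\ge2).$$

The left side of the bijection concerns an overdetermined nonlinear system. The right side is a triangular system of equations $d\alpha=\beta$, and is governed by de Rham cohomology.

**1.4.** Let $X_n$ be the restriction of the universal principal $U(n)$-bundle to the $2n$-skeleton of $BU(n)$. The algebra $C^\bullet(W_n)$ is a real model of $X_n$. This space is $2n$-connected and is rationally a wedge of spheres [Fu2, Go].

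**Theorem 2.**

(1) *The space $B_{\rm as}W_n$ is $2n$-connected, and $\pi_m(B_{\rm as}W_n)\cong\pi_m(X_n)\otimes\widetilde{\mathbb R}$ for all $m\ge2$.*

(2) *For $m>0$, every linear functional $H^m(W_n)\to\mathbb R$ is the period map of an asymptotic $W_n$-structure on $S^m$.*

(3) *The Godbillon–Vey class is a bijection from concordance classes of asymptotic $W_1$-structures on $M$ to $H^3(M,\widetilde{\mathbb R})$.*

Part (2) includes the rigid classes, which are constant along smooth families of foliations. The next theorem includes the Gelfand–Kalinin–Fuks class.

**Theorem 3.** *Let $\mathfrak g$ be admissible, with rational structure constants in a homogeneous basis. Every nonzero $c\in H^m(\mathfrak g)$, $m>0$, has a nonzero real period for some asymptotic $\mathfrak g$-structure on a closed oriented $m$-manifold.*

One can also allow a nontrivial normal bundle. An asymptotic $W_n$-structure *with normal bundle $\nu$* is a collection of local structures related by the gauge transformations of an $SO(n)$-cocycle for $\nu$.

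**Corollary 4.** *An oriented vector bundle $\nu$ of rank $n$ over a compact manifold $M$ is the normal bundle of an asymptotic $W_n$-structure if $\dim M\le2n+1$, or if its real Pontryagin and Euler classes vanish.*

These results fall short of the exact problems in 1.1. We do not show that an asymptotic structure can be corrected to an exact one. Theorem 1 does show that any further concordance invariant of exact structures fails to extend to structures with errors $O(\varepsilon^\infty)$.

The closest general results that we know are of van Est type, due to Brown and Szczarba and recently to Nariman (see [Na]). They compute *continuous* cohomology, and do not produce structures on manifolds. Here no topology is placed on the set of structures, and existence and concordance are proved on a fixed manifold.

**1.4.1.** We outline the proof. The homotopy fibre $F$ of the map in Theorem 1 is the space of asymptotic Maurer–Cartan forms of an $L_\infty$-algebra without homology. We show that $F$ is weakly contractible in three steps.

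First, admissibility lets one slide any loop into a region where it vanishes. Second, polynomially many spheres can be added without leaving the asymptotic category. Hence a cycle in the first nonzero homology of $F$ is trivial once it bounds a chain of polynomial length.

Third, every cycle bounds such a chain. After rescaling and subdivision, the problem modulo $\varepsilon^b$ is nilpotent. The difficulty is to fill with a number of simplices whose growth exponent does not depend on $b$. Section 3 achieves this by expanding real scalars in binary.

Several ideas are borrowed. The calculus modulo negligible sequences is Colombeau's [Co], the sliding argument is modelled on Haefliger's [Ha], and the nilpotent case rests on Sullivan's theory [Su]. The use of short words in nilpotent approximations is in the spirit of the Solovay–Kitaev theorem [Ki]. The presentation of the reals by the relation $2t=1$ is suggested by Clausen and Scholze [CS].

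**Convention 0.**

(i) Manifolds have no boundary. The symbol $\Delta^q$ denotes the affine space $\{t_0+\dots+t_q=1\}$, and integrals over it are taken over the standard simplex.

(ii) A sequence is *polynomial* if it is $O(\varepsilon^{-C})$ for some $C$. It is *short* if it is $O(\varepsilon^{-\eta})$ for every $\eta>0$.

(iii) An *index set* is a sequence $X=(X_j)$ of finite sets of polynomial cardinality. Index sets and sequences of maps form a category $\mathcal I$. An *$X$-family* has one member for each $j$ and each $x\in X_j$, and all its estimates are uniform in $x$.

(iv) For a simplicial set $P$ with one vertex, $\widetilde{\mathbb Z}[P]$ is its chain complex in degrees $\ge1$.

## 2 The classifying space $B_{\rm as}\mathfrak g$ and other preliminaries

**2.1.** A *weighted algebra* is a free graded commutative DG-algebra $\Lambda U$ over $\mathbb R$ with the following properties. Its generators are bigraded, $U=\bigoplus U^q_d$, by degree $q\ge1$ and weight $d$. The differential preserves weights. Each $U^q_d$ is finite-dimensional, and for fixed $q$ it vanishes when $d\ll0$.

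The algebra $C^\bullet(\mathfrak g)$ is weighted. So is $\Lambda Z$, by the usual degree-by-degree construction [FHT, §12] carried out in each weight.

Let $X$ be an index set. Consider the $X$-families of forms on $M$ whose $C^r$-norms on each compact set are $O(\varepsilon^{-C(r+1)})$, with $C$ independent of $r$. Let $\widetilde\Omega_X(M)$ be their quotient by the negligible families.

A linear map $\omega$ from $U$ to $\widetilde\Omega_X(M)$ is *tempered* if for each compact $L$ there is a $C$ with
$$\|\omega(u)\|_{C^r(L)}=O\big(\varepsilon^{-C(r+|d|+1)}\big)\qquad\text{for all }r,\ d\text{ and }u\in U_d. \tag{1}$$
Let $\mathcal S_X(\Lambda U)(M)$ be the set of DG-algebra maps $\Lambda U\to\widetilde\Omega_X(M)$ that are tempered on $U$.

In a monomial of given degree and weight $d$, the weights of the factors satisfy $\sum|d_i|\le|d|+\text{const}$. Thus (1) extends from $U$ to $\Lambda U$, and $\mathcal S_X$ is functorial for weight-preserving maps. Partitions of unity show that $\mathcal S_X(\Lambda U)$ is a sheaf on manifolds. We omit $X$ when it is a point.

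**2.2.** For a sheaf of sets $\mathcal F$ on manifolds, let $|\mathcal F|$ be the simplicial set $q\mapsto\mathcal F(\Delta^q)$. Madsen and Weiss [MW, §2.4 and Appendix A] prove that concordance classes in $\mathcal F(M)$ correspond naturally to homotopy classes of maps $M\to|\mathcal F|$. Their relative version identifies $\pi_k|\mathcal F|$ with the relative concordance classes of sections on $S^k$ that are trivial near a point. We put
$$B_{\rm as}\mathfrak g=|\mathcal S(C^\bullet(\mathfrak g))|.$$

**2.3.** Let $\Lambda Z\otimes\Lambda\overline Z$ be the acyclic closure of $\Lambda Z$. Here $\overline Z^q\cong Z^{q+1}$, and $d\bar z-z$ is decomposable. It is a weighted algebra isomorphic to $\Lambda(\overline Z\oplus d\overline Z)$. From now on, put
$$\Lambda U=C^\bullet(\mathfrak g)\otimes_{\Lambda Z}(\Lambda Z\otimes\Lambda\overline Z),\qquad F(X)=|\mathcal S_X(\Lambda U)| .$$

Since $\mu$ is a quasi-isomorphism, $H^{>0}(\Lambda U)=0$. Since $\mu(Z)\subset C^{\ge2}(\mathfrak g)$, the differential of $\Lambda U$ has no linear part. Let $\mathfrak f=\bigoplus(U^q_d)^*$ be the dual $L_\infty$-algebra, with $(U^q_d)^*$ in degree $q-1$. Its reduced Chevalley–Eilenberg chain complex $\mathrm{CE}_{\mathbb R}(\mathfrak f)$ is acyclic.

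**Proposition 1.** *The space $|\mathcal S(\Lambda Z)|$ is simply connected, with $\pi_m=\operatorname{Hom}^t(Z^m,\widetilde{\mathbb R})$. The homotopy fibre of $B_{\rm as}\mathfrak g\to|\mathcal S(\Lambda Z)|$ is $F(\mathrm{pt})$.*

*Proof.* For a space $V$ graded by weights, let $T^q$ be the simplicial abelian group of tempered linear maps $V\to\widetilde\Omega^q(\Delta^\bullet)$. It is a module over the simplicial ring of polynomial functions on $\Delta^\bullet$. That ring has $\pi_0=0$, so $T^q$ is contractible.

The radial homotopy operator preserves tempered and negligible families. Hence $d:T^q\to T^{q+1}_{\rm closed}$ is onto, and is therefore a Kan fibration. Its kernel is a $K(\operatorname{Hom}^t(V,\widetilde{\mathbb R}),q)$, by induction on $q$.

Suppose generators $V$ of degree $q$ are adjoined to a weighted algebra $A$, with $dV\subset A$. Then $|\mathcal S(A\otimes\Lambda V)|\to|\mathcal S(A)|$ is a pullback of this fibration. Adjoining $Z^2,Z^3,\dots$ in turn gives the first assertion.

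Adjoining $\overline Z^1,\overline Z^2,\dots$ shows that $|\mathcal S(\Lambda Z\otimes\Lambda\overline Z)|\to|\mathcal S(\Lambda Z)|$ is a Kan fibration. Its source is a product of groups $T^q$, hence contractible. Its pullback to $B_{\rm as}\mathfrak g$ is $F(\mathrm{pt})$. ∎

Explicitly, $\lambda\in\operatorname{Hom}^t(Z^m,\widetilde{\mathbb R})$ is represented on $S^m$ as follows. A generator $z\in Z^m$ goes to $\lambda(z)$ times a bump $m$-form of integral one, and the other generators go to zero.

**2.4. Chains of polynomial length.** A *matrix from $X$ to $Y$* is a sequence of integer $X_j\times Y_j$ matrices. Its *length* is the sequence of maximal $\ell^1$-norms of rows. A map $X\to Y$ is a matrix of length at most one.

A *raw $q$-simplex* is a degree-preserving linear map $\omega:U\to\Omega(\Delta^q)$. Its *defect* is $u\mapsto d\omega(u)-\omega(du)$. An element of $F(Y)_q$ is represented by a tempered $Y$-family of raw simplices with negligible defect.

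An *$X$-chain* is an $X$-family of integral chains of raw simplices, obtained by applying a matrix of polynomial length to such a $Y$-family. We write $c\approx c'$ if $c-c'$ is obtained by applying a matrix of polynomial length to the formal difference of two representatives of one element of some $F(Y)_q$. Taking disjoint unions of index sets shows that $X$-chains form a group, and that $\approx$ is an additive equivalence relation.

A *complex over $F$* is a finite-dimensional semi-simplicial object $K$ of $\mathcal I$, together with elements $\sigma_q\in F(K_q)_q$ such that
$$d_i\sigma_q=d_i^*\sigma_{q-1}.$$
On the left $d_i$ is a face operator of $F(K_q)$. On the right $d_i^*$ is pullback along $d_i:K_q\to K_{q-1}$.

Finitely many chains, and relations $\approx$ among them, can be *glued* into a complex over $F$. For each $j$, take all raw simplices that occur and all their faces. Identify the members of each pair of representatives used in the relations, and identify their corresponding faces.

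Two identified simplices are joined by polynomially many uniformly negligible steps, so their difference is negligible. Any choice of representatives therefore defines the $\sigma_q$. The given relations become equalities of matrices with values in $K$.

**2.5. The nilpotent case.** Let $\mathfrak n$ be a non-negatively graded $L_\infty$-algebra over $\mathbb Q$. Let $\mathrm{MC}_\bullet(\mathfrak n)$ be the simplicial set of its Maurer–Cartan forms with polynomial coefficients on $\Delta^\bullet$. If $\mathfrak n$ is degreewise nilpotent and of finite type, then
$$\widetilde{\mathbb Z}[\mathrm{MC}_\bullet(\mathfrak n)]\longrightarrow\mathrm{CE}_{\mathbb Q}(\mathfrak n),\qquad\omega\longmapsto\int_{\Delta^q}\sum_{l\ge1}\frac{\omega^l}{l!}, \tag{2}$$
is a quasi-isomorphism. This is Sullivan's realization theorem [Su, §8], [BG, §10], in the language of [Be].

Both sides of (2) commute with directed unions. The statement therefore holds for any directed union of such algebras.

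## 3 Integrating Lie algebra chains by short chains

**3.1.** A *presheaf* is a presheaf of abelian groups on $\mathcal I$, and tensor products are taken objectwise. The presheaves $\mathbb Z[X]=\mathbb Z[\operatorname{Hom}(-,X)]$ are projective, and $\mathbb Z[X]\otimes\mathbb Z[Y]=\mathbb Z[X\times Y]$. For a presheaf $A$, put $A^X=A(X\times-)$.

Let $\mathcal R$ be the additive category of index sets and matrices of short length. A *summable presheaf* is an additive functor $\mathcal R^{\rm op}\to\mathrm{Ab}$, restricted to $\mathcal I$. An example is $\langle X\rangle=\mathcal R(-,X)$.

Call a complex $N$ of presheaves *null* if $R\!\operatorname{Hom}(N,A)=0$ for every summable $A$. Call a map an *equivalence* if its cone is null. We need three formal facts.

(a) Null complexes are closed under quasi-isomorphisms, cones, retracts and homotopy colimits. The last of these include direct sums, filtered colimits and bar constructions.

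(b) If $N$ is null, so is $N\otimes^LC$ for every complex $C$. By (a), it suffices to take $C=\mathbb Z[X]$. Then $R\!\operatorname{Hom}(N\otimes C,A)=R\!\operatorname{Hom}(N,A^X)$, and $A^X$ is summable.

(c) Let $N$ be bounded below, with terms that are filtered colimits of presheaves $\mathbb Z[Y]$. If replacing each $\mathbb Z[Y]$ by $\langle Y\rangle$ gives an exact complex, then $N$ is null. Indeed, this replacement computes the derived left adjoint of the exact restriction functor from $\mathcal R$ to $\mathcal I$.

**Proposition 2.** *The natural map $\mathbb Q[X]\to\langle X\rangle\otimes\mathbb Q$ is an equivalence.*

*Proof.* Put $A=\langle X\rangle$, and order each $X_j$. Consider the cubical chain complex of $\mathbb R^{X_j}$, restricted to cubes at short $\ell^1$-distance from the origin. As a complex of presheaves, it is the Koszul complex
$$\mathrm{Kos}_q=\mathbb Z[A]\otimes\mathbb Z\big[\tbinom Xq\big].$$
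As a presheaf of sets, $A$ is the directed union of the presheaves represented by images of its sections. So (c) applies to $\mathrm{Kos}\to\mathbb Z$.

The standard contraction of the cubical complex collapses one coordinate at a time. It sends a cube based at $v$ to a sum of at most $|v|_1$ cubes, based no farther from the origin. It therefore acts on short chains. By (c), $\mathrm{Kos}\to\mathbb Z$ is an equivalence.

Apply $\mathbb Q\otimes^L_{\mathbb Z[A]}-$, computed by the bar construction. By (a) and (b), the result is still an equivalence. The rational bar complex of an abelian group maps quasi-isomorphically to its rational exterior algebra, by $[a_1|\cdots|a_q]\mapsto a_1\wedge\dots\wedge a_q$. We obtain an equivalence
$$\bigoplus_q\mathbb Q\big[\tbinom Xq\big][q]\longrightarrow\bigoplus_q\Lambda^q(A\otimes\mathbb Q)[q]$$
in the derived category of rational presheaves.

Both sides have zero differential, and the terms on the left are projective. The map is therefore the direct sum of its components, each of which is an equivalence by (a). The component $q=1$ is the stated map. ∎

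**3.2.** Let $\mathsf O(S)$ be the ring of $S$-families of real numbers of short size. Let $\mathfrak o(S)$ be its quotient by the negligible families. Then $\mathfrak o$ is a presheaf of $\mathbb R$-algebras in which $\varepsilon$ is not a zero divisor. The next proposition allows us to move real scalars across a rational tensor product.

**Proposition 3.** *Multiplication $\mathfrak o\otimes_{\mathbb Q}\mathfrak o\to\mathfrak o$ is an equivalence.*

*Proof.* Put $v=j^2$. For a sequence of integers $0\le u\le v$, define index sets $V_u=\{u,\dots,v\}$ and $E_u=V_u\setminus\{v\}$. Let $P_u$ be the complex
$$\partial:\mathbb Q[E_u]\to\mathbb Q[V_u],\qquad[i]\mapsto[i]-2[i+1].$$
For a vector $x=(x_l)_{l\in V_u}$, put $y_i=-\sum_{l>i}2^{i-l}x_l$. Then $x\mapsto y$ is a left inverse of $\partial$, and
$$x=\partial y+\Big(\sum_l2^{u-l}x_l\Big)[u],\qquad|y_i|\le\max_l|x_l|. \tag{3}$$
If $x$ is integral and $\sum2^{-l}x_l=0$, then $y_i=\sum_{l\le i}2^{i-l}x_l$ is integral too.

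Let $L_u(S)$ consist of the families in $2^{-u}\mathsf O(S)$ with values in $2^{-v}\mathbb Z$. Let $X$ have short cardinality. Binary expansion and (3) give an exact sequence
$$0\to\langle X\times E_u\rangle\to\langle X\times V_u\rangle\to L_u^X\to0,$$
in which the last map sends $[i]$ to $2^{-i}$.

Let $u$ range over the sequences with $u/j\to\infty$. The $L_u$ then form a directed system, and $\mathfrak o=L_0/\bigcup_uL_u$. Put $P=P_0/\bigcup_uP_u$. By Proposition 2 and (a), the map $\mathbb Q[X]\otimes P\to\mathfrak o^X$ is an equivalence. In particular $P\to\mathfrak o$ is an equivalence. By (b), so is $\mathbb Q[X]\otimes\mathfrak o\to\mathfrak o^X$.

Apply this to $X=E_u$ and $X=V_u$, and use (3) with coefficients in $\mathfrak o$. For every $u$, including $u=0$, it follows that
$$P_u\otimes\mathfrak o\to\mathfrak o,\qquad[i]\otimes x\mapsto2^{u-i}x,$$
is an equivalence.

If $u/j\to\infty$, the inclusion $P_u\subset P_{\lfloor u/2\rfloor}$ corresponds under these maps to multiplication by a negligible number, which is zero. Hence $\bigcup_uP_u\otimes\mathfrak o$ is null. So in
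$$P_0\otimes\mathfrak o\to P\otimes\mathfrak o\to\mathfrak o\otimes\mathfrak o\to\mathfrak o$$
the first two maps and the composite are equivalences. The last map is therefore one as well. ∎

**3.3.** For integers $1\le a\le b$, define a simplicial presheaf
$$N(a,b)=\mathrm{MC}_\bullet\big(\mathfrak f\otimes_{\mathbb R}\varepsilon^a\mathfrak o/\varepsilon^b\mathfrak o\big).$$
Brackets involving $b$ or more elements of this algebra vanish. Its finitely generated $\mathbb Q$-subalgebras are thus finite-dimensional and nilpotent, so (2) applies.

Let $\xi$ have degree $1$, with $\xi^2=0$ and $d\xi=1$. The non-unital DG-algebra $\mathfrak a=\varepsilon^a\mathfrak o\oplus\varepsilon^b\mathfrak o\,\xi$ maps quasi-isomorphically onto $\varepsilon^a\mathfrak o/\varepsilon^b\mathfrak o$. Put $E(a,b)=\mathrm{CE}_{\mathfrak o}(\mathfrak f\otimes\mathfrak a)$. There is a zigzag, compatible with decreasing $a$ and $b$:
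$$\widetilde{\mathbb Z}[N(a,b)]\to\mathrm{CE}_{\mathbb Q}(\mathfrak f\otimes\varepsilon^a\mathfrak o/\varepsilon^b\mathfrak o)\leftarrow\mathrm{CE}_{\mathbb Q}(\mathfrak f\otimes\mathfrak a)\to E(a,b). \tag{4}$$

The first two arrows are quasi-isomorphisms, and the third is an equivalence. To see the latter, filter by word length; this filtration is finite in each degree. The maps on graded pieces are retracts of the maps from tensor powers over $\mathbb Q$ to tensor powers over $\mathfrak o$. The terms of $\mathfrak f\otimes\mathfrak a$ are direct sums of copies of $\mathfrak o$, so Proposition 3, (a) and (b) apply.

**Proposition 4.** *For $k,b\ge1$, the inclusion $E(k+1,(k+1)b)\to E(1,b)$ is null-homotopic in degrees $\le k$.*

*Proof.* The complex $E=\mathrm{CE}_{\mathbb R}(\mathfrak f\otimes\mathbb R[\xi])$ and its subcomplex $\mathrm{CE}_{\mathbb R}(\mathfrak f)$ are both acyclic. Choose a contraction $h$ of $E$ that preserves this subcomplex.

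Consider a monomial with $s$ factors from $\mathfrak f$ and $t$ factors from $\mathfrak f\xi$. Its degree is at least $s+t$. The complex $E(a,b)\subset E\otimes\mathfrak o$ is spanned by such monomials multiplied by $\varepsilon^{as+bt}$.

Take a generator of $E(k+1,(k+1)b)$ of degree $\le k$. If $t=0$, its coefficient is divisible by $\varepsilon^{k+1}$, and its image under $h$ involves at most $k+1$ factors, all from $\mathfrak f$. If $t>0$, its coefficient is divisible by $\varepsilon^{(k+1)b}$, and its image again involves at most $k+1$ factors. In both cases the image lies in $E(1,b)$. ∎

**3.4.** Fix $k$. Call a complex over $F$ of dimension $\le k$ *small* if it has representatives with the following property: for $u\in U_d$, the derivatives of order $r$ of $\sigma_q(u)$ are
$$O\big(\varepsilon^{|d|+(k+1)(r+1)}\big) \tag{5}$$
on every compact set.

**Proposition 5.** *Let $K$ be small. There are $K_q$-chains $h_q$ of dimension $q+1$, with $h_0=0$, such that*
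$$\sigma_q\approx\partial h_q+\sum_i(-1)^id_i^*h_{q-1}\qquad(1\le q\le k). \tag{6}$$

*Proof.* *Step 1: fixed precision.* Fix $b\ge1$ and put $b'=(k+1)b$. Discard the components of $\sigma_q$ with $|d|>b'$, and replace the others by their Taylor polynomials of degree $b'$ at a vertex. By (5), this changes each component by $O(\varepsilon^{b'})$ in every $C^r$-norm on every compact set.

A polynomial of bounded degree that is $O(\varepsilon^{b'})$ on the standard simplex has coefficients $O(\varepsilon^{b'})$. So modulo $\varepsilon^{b'}$, the truncations are Maurer–Cartan forms and are compatible with faces. They define a map $K\to N(k+1,b')$.

Next we define a complex $D$ of summable presheaves. By a *representative* of a section of $N(1,b)_q$ we mean a family of raw simplices that reduces to it, has coefficients in $\varepsilon\mathsf O$, and involves a fixed finite set of components and monomials. Take the $S$-families of chains obtained by applying short matrices to representatives. Divide by those obtained by applying short matrices to the formal difference of two representatives of one section. The quotient is $D_q(S)$, for $q\ge1$.

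There is an evident chain map $\widetilde{\mathbb Z}[N(1,b)]\to D$. Let $D'$ be the truncation of $D$ whose top term is $D_k/\partial D_{k+1}$. It is a bounded complex of summable presheaves, so $R\!\operatorname{Hom}(-,D')$ inverts equivalences.

Let $\widetilde{\mathbb Z}[K]$ be the complex with terms $\mathbb Z[K_q]$, $1\le q\le k$. By (4), the composite $\widetilde{\mathbb Z}[K]\to D'$ factors in the derived category as
$$\widetilde{\mathbb Z}[K]\to E(k+1,b')\to E(1,b)\to D'.$$
Since $\widetilde{\mathbb Z}[K]$ is a complex of projectives in degrees $\le k$, Proposition 4 shows that this composite is null-homotopic. By projectivity again, so is $\widetilde{\mathbb Z}[K]\to D$.

Unwinding the definitions, we obtain chains $h_q^b$ of short length. They satisfy (6) up to a short combination of formal differences of raw simplices. In each fixed seminorm, that is, for each component, order of differentiation and compact set:

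* all simplices that occur are bounded by $\varepsilon$ times a short sequence;
* their defects, and the distances between the members of each pair, are bounded by $\varepsilon^b$ times a short sequence.

The pairs here include those formed by the simplices of $K$ and their truncations.

*Step 2: a diagonal argument.* Enumerate a countable defining family of seminorms. Choose $j_1<j_2<\cdots$ so that for $j\ge j_b$ the data of Step 1 have the following properties. All lengths are at most $\varepsilon^{-1}$. In the first $b$ seminorms, all simplices have size at most $1$, and all defects and distances are at most $\varepsilon^{b-1}$.

For $j_b\le j<j_{b+1}$, use the data of precision $b$. For $j<j_1$, use $b=1$. The resulting chains have polynomial length. Their simplices are bounded in every seminorm, hence tempered. All defects and distances are negligible. This proves (6). ∎

## 4 Contracting the fibre

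**4.1.** Apart from the vanishing of $H^1(\mathfrak g)$, admissibility is used only in the next proposition.

**Proposition 6.** *For every index set $X$, the space $F(X)$ is simply connected.*

*Proof.* The Lie algebra $\mathfrak f_0$ is a central extension of $\mathfrak g'=\bigoplus\mathfrak g_d$. It is perfect, since $H^1(\Lambda U)=0$. Its bracket thus induces an equivariant surjection $\mathfrak g'\otimes\mathfrak g'\to\mathfrak f_0$.

Lift $p$ to an element of $\mathfrak f_0$ of the same weight $-e$, and put $T=\operatorname{ad}p$. On $\mathfrak g'$, the operator $T$ is onto and locally nilpotent. The identity
$$Tv\otimes w=T(v\otimes w)-v\otimes Tw$$
shows by induction that $T$ is onto on $\mathfrak g'\otimes\mathfrak g'$. It is therefore onto on $\mathfrak f_0$. If $\varsigma$ is a homogeneous right inverse, then $\mathfrak f_0=\bigoplus_{l\ge0}\varsigma^l\ker T$.

A section of $\mathcal S_X(\Lambda U)$ on $S^1$ is a tempered form $A(t)\,dt$ with values in the completion of $\mathfrak f_0$. Let $C$ be its exponent in (1). Write $A=\sum_l\varsigma^la_l$ with $Ta_l=0$. Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, put $\delta=\varepsilon^{Ce+1}$, and set
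$$\beta(t,s)=\chi(s/\delta)\sum_{l\le N_j}a_l(t)\frac{s^l}{l!},\qquad B=\sum_{l\ge0}\varsigma^l\partial_s^l\beta .$$

The weight $d$ part of $a_l$ depends linearly on $A_{d+le}$. Therefore
$$\|\beta_d\|_{C^r}\le\delta^{-r}\varepsilon^{-C(r+|d|+1)}\sum_{l\le N_j}c(d,r,l)\,\varepsilon^l,$$
with constants $c(d,r,l)$ independent of $j$. Let $N_j\to\infty$ so slowly that the last sum is bounded for each $d$ and $r$. Only indices $l=O(|d|+1)$ contribute to $B_d$, so $B$ is tempered.

We have $\partial_sB=TB$. Hence $B\,dt-p\,ds$ is a Maurer–Cartan form on $S^1\times\mathbb R$. Send the generators of degree $\ge2$ to zero; their equations hold because $3$-forms vanish on a surface.

At $s=0$, this structure agrees with $A\,dt$ in each weight for large $j$. At $s=1$, it restricts to zero. By Section 2.2, every loop in the connected space $F(X)$ is freely null-homotopic. ∎

**4.2. Sums of polynomially many spheres.**

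**Proposition 7.** *For $k\ge2$, the presheaf $X\mapsto\pi_kF(X)$ extends to an additive contravariant functor on matrices of polynomial length.*

*Proof.* Let $\pi:Y\to X$ be a map of index sets, and let $\alpha\in\pi_kF(Y)$. By Section 2.2, $\alpha$ is represented by a $Y$-family $(\omega_y)$ on $\mathbb R^k$ that is negligible outside a compact subset of the open unit cube. Multiplying by a cutoff function, we may assume that it is supported in such a subset.

For each $x$, choose disjoint cubes in the unit cube, indexed by $\pi^{-1}(x)$, with sides at least $\varepsilon^C$. Transplant $\omega_y$ to its cube by a homothety. The result is tempered and has negligible defect. It defines $\pi_*\alpha\in\pi_kF(X)$. Concordances can be transplanted in the same way.

We check that the choice of cubes is immaterial. Given two choices, translate the second away from the first, and shrink all cubes about their centres to side $\rho=\varepsilon^{C'}$. Then move the cubes to their new positions one at a time, each along a broken line with two segments.

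Such lines exist. The centres are $\varepsilon^C$-separated, so the break points in a unit ball that cause a collision with one given cube have measure $O((\rho\varepsilon^{-C})^{k-1})$. There are polynomially many cubes and $k\ge2$, so some break point avoids all collisions once $C'$ is large.

Perform these polynomially many moves smoothly in unit time. The $r$-th derivatives of the motion are $O(\varepsilon^{-C''r})$. Transporting the forms with the cubes therefore gives a tempered concordance.

It follows that $\pi_*$ respects identities, composition and base change. For the fold map $X\sqcup X\to X$ it is the addition of $\pi_k$. Consequently each $\pi_*$ is additive.

A non-negative matrix of polynomial length is an isomorphism class of diagrams $X\xleftarrow{\pi}Y\xrightarrow{f}X'$ in $\mathcal I$. Let it act by $\pi_*f^*$. Products and sums of matrices correspond to fibre products and disjoint unions of diagrams. The action is thus functorial and additive, and it extends to integer matrices. ∎

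**Proposition 8.** *Let $k\ge2$, and suppose that $F(Y)$ is $(k-1)$-connected for every $Y$. Let $z$ be a $k$-cycle of the simplicial set $F(X)$. If $z\approx\partial c$ for an $X$-chain $c$, then $[z]=0$ in $H_k(F(X))$.*

*Proof.* Write $z=\sum n_lz_l$ as a finite sum of simplices. Glue a complex $K$ over $F$ from the relation $z\approx\partial c$, also identifying those faces of the $z_l$ that agree in $F(X)$. Each $z_l$ becomes a map $X\to K_k$, and $\sum n_lz_l$ is a cycle of $\operatorname{Hom}(X,K_\bullet)$. As a matrix from $X$ to $K_k$, it is the product of $c$ with the boundary matrix of $K$.

Put $b_0=0$. Define chains of the simplicial set $F(K_q)$ recursively by
$$\widehat\sigma_q=\sigma_q-\sum_i(-1)^id_i^*b_{q-1}\quad(1\le q\le k),\qquad\partial b_q=\widehat\sigma_q\quad(1\le q<k).$$
The simplicial identities show that each $\widehat\sigma_q$ is a cycle. The connectivity assumption then provides $b_q$.

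Put $w=[\widehat\sigma_k]\in H_k(F(K_k))=\pi_kF(K_k)$. In $F(K_{k+1})$ we have $\sum(-1)^id_i^*\widehat\sigma_k=\partial\sigma_{k+1}$. So the boundary matrix annihilates $w$.

Since $\sum n_lz_l$ is a cycle, the terms $b_{k-1}$ cancel in $\sum n_lz_l^*\widehat\sigma_k$. Thus $[z]=\sum n_lz_l^*w$. By Proposition 7,
$$[z]=c^*\Big(\sum_i(-1)^id_i^*w\Big)=0.\qquad∎$$

**4.3. Rescaling and subdivision.** For an integer $N$, multiplication by $\varepsilon^{Nd}$ in weight $d$ defines an automorphism $\zeta_N$ of $F(X)$.

**Proposition 9.** *For every $k$-cycle $z$ of $F(X)$, $k\ge2$, there are an integer $N$ and an $X$-chain $c$ with $\zeta_Nz\approx\partial c$.*

*Proof.* Let $L$ be a compact neighbourhood of the standard $k$-simplex. Choose an integer $C$ such that (1) holds on $L$ for all simplices of $z$, and put $N=C+1$. The weights of the generators of degree $\le k$ are bounded below. So for some $C_1$, the components of $z'=\zeta_Nz$ have $C^r(L)$-norms $O(\varepsilon^{|d|-C_1(r+1)})$.

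Let $\mathrm{Sd}$ be barycentric subdivision, acting by affine pullback. Let $H$ be the usual homotopy, with $1-\mathrm{Sd}=\partial H+H\partial$. Take $J=C_2j$ with $C_2$ a large integer, and put $H_J=\sum_{i<J}H\,\mathrm{Sd}^i$.

The operators $\mathrm{Sd}^J$ and $H_J$ send a simplex to polynomially many pullbacks, along affine maps with vertices in the standard simplex. They therefore preserve $X$-chains and the relation $\approx$. Since $\partial z'\approx0$, we get
$$z'\approx\mathrm{Sd}^Jz'+\partial H_Jz',\qquad\partial\,\mathrm{Sd}^Jz'\approx0 .$$

For large $C_2$, the affine maps in $\mathrm{Sd}^J$ have linear parts $O(\varepsilon^{C_1+k+1})$. For large $j$ they carry any given compact set into $L$. In pulling back a form of positive degree, a derivative of order $r$ acquires at least $r+1$ factors of the linear part. Hence the simplices of $\mathrm{Sd}^Jz'$ and their faces satisfy (5).

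Gluing gives a small complex $K$ in which $\mathrm{Sd}^Jz'$ is a cycle. Apply its matrix to (6) with $q=k$. The terms $h_{k-1}$ cancel, so $\mathrm{Sd}^Jz'\approx\partial c'$ for an $X$-chain $c'$. Take $c=c'+H_Jz'$. ∎

**4.4. Proof of Theorem 1.** We show by induction on $k$ that $F(X)$ is $k$-connected for every index set $X$. The case $k=1$ is Proposition 6.

Let $k\ge2$, assume the statement for $k-1$, and let $z$ be a $k$-cycle of $F(X)$. By Propositions 9 and 8, $[\zeta_Nz]=0$ for some $N$. Since $\zeta_N$ is an automorphism, $[z]=0$. The Hurewicz theorem completes the induction.

By Proposition 1, the map $B_{\rm as}\mathfrak g\to|\mathcal S(\Lambda Z)|$ is a weak equivalence, and the homotopy groups are as stated. Section 2.2 turns this into the bijection on concordance classes. ∎

**4.5. Proofs of Theorems 2 and 3 and Corollary 4.**

**4.5.1.** For $W_n$ we have $Z^m\cong\operatorname{Hom}(\pi_m(X_n),\mathbb R)$, which is finite-dimensional. This gives Theorem 2(1).

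Since $X_n$ is rationally a wedge of spheres, taking the linear part of a cocycle embeds $H^m(W_n)$ in $Z^m$. Extend the given functional to $\lambda:Z^m\to\mathbb R$. The representative of $\lambda$ described after Proposition 1 has the required periods. By Theorem 1, it is concordant to one that comes from an asymptotic $W_n$-structure. This gives (2).

For $n=1$, the minimal model is the exterior algebra on the Godbillon–Vey class. So $B_{\rm as}W_1$ is a $K(\widetilde{\mathbb R},3)$, whose fundamental class is given by integrating that class. This gives (3). ∎

**4.5.2.** In Theorem 3, choose $\mu$ over $\mathbb Q$. Let $\mathfrak l$ be the rational $L_\infty$-algebra dual to $Z$, taken as a direct sum over degrees and weights. It lies in positive degrees, so its finitely generated subalgebras are degreewise nilpotent and of finite type.

By (2), the class $c$ is nonzero on some integral homology class of $\mathrm{MC}_\bullet(\mathfrak l)$. By Thom's theorem, a nonzero multiple of that homology class is represented by a map from a closed oriented manifold $M$.

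Constant sequences give a map $\mathrm{MC}_\bullet(\mathfrak l)\to|\mathcal S(\Lambda Z)|$, compatible with integration of $c$ over simplices. By Section 2.2 and Theorem 1, the composite map from $M$ classifies an asymptotic $\mathfrak g$-structure. The period of $c$ for this structure is a nonzero real number. ∎

**4.5.3.** For Corollary 4, let $G$ be the Grassmannian of oriented $n$-planes in a Euclidean space of large dimension. Let $\mathcal E$ be the sheaf of pairs consisting of a smooth map $f$ to $G$ and an asymptotic $W_n$-structure whose normal bundle is classified by $f$.

Parallel transport lifts concordances along $\mathcal E\to C^\infty(-,G)$. For a map of sheaves with this lifting property, the fibre over a point realizes the homotopy fibre [MW, Appendix A]. So $|\mathcal E|\to G$ has homotopy fibre $B_{\rm as}W_n$, and it suffices to lift the classifying map of $\nu$ up to homotopy.

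If $\dim M\le2n+1$, a lift exists because the fibre is $2n$-connected. In general, the fibre is a simply connected rational space, so the fibration is pulled back from the rationalization $G_{\mathbb Q}$. If the real characteristic classes of $\nu$ vanish, then $M\to G_{\mathbb Q}$ is null-homotopic, and a lift exists again. ∎

**4.6. Remarks.** Let $M$ be compact and let $\omega$ be an asymptotic $W_n$-structure on it. The automorphism $\zeta_N$ rescales the formal coordinates. After applying it, we may assume that $\|\omega_d\|_{C^r}=O(\varepsilon^{d-C(r+1)})$.

Let $N_j\to\infty$ slowly. Then $\sum_{d\le N_j}\omega_{j,d}$ is a nonlinear connection on $M\times D^n$ with polynomially bounded derivatives. Its curvature is negligible: the components of weight below $N_j$ are those of the curvature of $\omega$, and the others carry a factor $\varepsilon^{N_j}$. Its horizontal spaces are the plane fields mentioned in 1.2. Conversely, Taylor expansion along $M\times\{0\}$ turns such a sequence of connections into an asymptotic structure.

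Some hypothesis on $\mathfrak g$ beyond $H^1(\mathfrak g)=0$ is necessary. For $\mathfrak g=\mathfrak{su}_2$, the trace of the holonomy, taken modulo negligible sequences, is a nonconstant concordance invariant on $S^1$. Thus $B_{\rm as}\mathfrak{su}_2$ is not simply connected, although $C^\bullet(\mathfrak{su}_2)$ is a model of $S^3$.
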